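# Logarithmic divergence of the slip length in nonlinear fluctuating hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slip length can be expressed through the Green–Kubo integral of the force acting on a wall. In linearized fluctuating hydrodynamics this expression gives a constant that characterizes the wall. We show that it diverges when the advection term is kept. For a three-dimensional incompressible fluid with an ultraviolet cutoff, confined between flat walls a distance $L$ apart, the slip length grows as $\left(\frac{15}{256\pi}+\frac{1}{48\pi^2}\right)\frac{\rho k_BT}{\eta^2}\log L$, where $\eta$ is the fully renormalized viscosity. The derivation is not perturbative and holds at any fixed strength of the nonlinearity. The amplitude is independent of the bare slip length, and depends on the cutoff only through $\eta$.

## 1 Introduction

### 1.1 Motivation of the paper

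Consider a fluid sheared between two identical walls a distance $L$ apart. The force per unit area and per unit relative velocity is

$$\gamma_L=\frac{1}{k_BTA_{xy}}\int_0^\infty dt\,\langle F_A(t)F_A(0)\rangle_{\rm eq},\tag{1}$$

where $F_A$ is the tangential force on one wall and $A_{xy}$ is its area. The partial slip boundary condition with slip length $b$ predicts $\gamma_L=\eta/(L+2b)$. This led Petravic and Harrowell [1] to the expression

$$b(L)=\frac{\eta}{2\gamma_L}-\frac L2.\tag{2}$$

Nakano and Sasa [2] derived (2) from particle dynamics under an assumed separation of scales, and again from linearized fluctuating hydrodynamics. Up to a microscopic shift of the wall position, they identified it with the local expression of Bocquet and Barrat [3], which does not involve $L$. Later work on these formulae [4–6] also treats the slip length as a constant of the interface.

Long-time tails [7] violate the separation of scales, and their effect was left as an open problem in [2]. In three dimensions the tails are integrable, so $\eta$ is finite, and one might expect $b$ to be merely shifted. However, $b$ measures a correction of relative order $1/L$. Modes of wavelength larger than $z$ contribute an amount proportional to $1/z$ to the viscosity, and a wall at distance $z$ disturbs them. The integral of $1/z$ diverges.

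Long-ranged boundary layers of this kind have been studied with mode-coupling and perturbative approximations [8–10]. Our goals are to decide whether $b(L)$ has a limit for the nonlinear equation itself, and to find its exact asymptotic form.

### 1.2 A quick look at the paper

#### 1.2.1 Main result

We study the incompressible Navier–Stokes equation with thermal noise, with the advection term smoothed over a length $\xi$. The walls have an arbitrary finite bare slip length. We prove that, as $L\to\infty$ with all other parameters fixed,

$$\boxed{\,b(L)=c_0\frac{\rho k_BT}{\eta^2}\log\frac L\xi\;[1+o(1)],\qquad c_0=\frac{15}{256\pi}+\frac1{48\pi^2}\approx0.0208.\,}\tag{3}$$

Here $\eta$ is the Green–Kubo viscosity of the infinite nonlinear system. No coupling constant is assumed to be small. Equivalently,

$$\gamma_L=\frac\eta L\left[1-2c_0\frac{\rho k_BT}{\eta^2}\frac{\log (L/\xi)}{L}+o\!\left(\frac{\log L}{L}\right)\right].\tag{4}$$

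Thus no boundary condition with an $L$-independent slip length reproduces the leading wall correction to $\gamma_L$.

#### 1.2.2 Idea of the derivation

Both $\eta$ and $\gamma_L$ are obtained from a linear equation in Fock space, and the channel problem is the restriction of the bulk problem to a subspace. A variational formula then expresses their difference as a quadratic form of a surface correction.

The size of this correction is controlled by the number of long-wavelength modes in the bulk solution. We bound that number at arbitrary coupling. To leading order, only one pair of modes with the renormalized viscosity survives, and this two-mode problem can be solved exactly.

#### 1.2.3 Relationship with the previous studies

The mechanism behind (3) is not new. Wolynes [8] and Nieuwoudt, Kirkpatrick and Dorfman [9] studied long-ranged wall effects due to mode coupling. The closest recent work is by Nakano, Minami and Saito [10], who obtained a position-dependent viscosity by perturbation theory. Their three-dimensional formula approaches its bulk value as $1/z$, so a logarithm can be read off from it. Their calculation involves further approximations, and they fit its amplitude when comparing with two-dimensional simulations. To our knowledge, the constant $c_0$ and the statement at fixed coupling are new.

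| | Advection term | Walls | Outcome |
|---|---|---|---|
| [2, 4] | dropped | yes | constant slip length |
| [8–10] | approximated | yes | long-ranged boundary layer |
| [14, 15] | treated rigorously | no | large-scale limits in the bulk |
| this paper | treated rigorously | yes | Eq. (3) |

The Fock-space method and the replacement of a current by a gradient come from [11–14]. The use of this replacement to prove a weighted bound follows the idea of Avellaneda and Lin [16] in homogenization.

Section 2 defines the model, and Sect. 3 rewrites the Green–Kubo formulae. Sections 4 and 5 contain the estimates for the nonlinear problem. Section 6 treats the two-mode problem, and Sect. 7 derives (3). Repeated Cartesian indices are summed.

## 2 Model: nonlinear fluctuating hydrodynamics

### 2.1 Equation of motion

The fluid occupies $0<z<L$ and has period $D$ in $x$ and $y$. Its velocity vanishes on the walls and obeys

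$$\rho\,\partial_tv^a+\partial_b\mathcal J^{ab}=0,\qquad \partial_av^a=0,\tag{5}$$

$$\mathcal J^{ab}=p\,\delta_{ab}-\eta_0\alpha(z)(\partial_bv^a+\partial_av^b)+\rho\,\theta*(\bar v^a\bar v^b)+s^{ab}.\tag{6}$$

Here $\bar v=\theta*v$, with $v$ extended by zero. The function $\theta$ is smooth and radial, has unit integral, and is supported in a ball of radius $\xi$. The Gaussian white noise $s^{ab}$ has covariance

$$2k_BT\eta_0\alpha(z)\left(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}-\tfrac23\delta_{ab}\delta_{cd}\right).$$

Partial slip is introduced through an interfacial layer, as in [17]. The smooth function $\alpha>0$ has the same profile near both walls and equals one beyond a fixed distance $d$ from them. The bare slip length is

$$\mathcal B=\int_0^d(\alpha^{-1}-1)\,dz,$$

which may be arbitrarily large. The case $\alpha\equiv1$ is the stick wall.

The advection term is smooth and conserves the kinetic energy. We use the standard facts that, for finite $D$, the equation is well posed and white noise on solenoidal fields is its equilibrium measure.

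### 2.2 Calculated quantities

Let $Q_z(t)$ be the $x$-momentum carried through the plane at height $z$ during $[0,t]$. We read (1) as

$$\gamma_L=\lim_{D\to\infty}\lim_{t\to\infty}\frac{\langle Q_0(t)^2\rangle_{\rm eq}}{2k_BTD^2t}.\tag{7}$$

The viscosity $\eta$ is the infinite-volume limit of the Green–Kubo viscosity of a periodic cube, with $\alpha\equiv1$ and zero total momentum.

From now on we use units in which $\xi=\rho/\eta_0=k_BT/\rho=1$. We write

$$g^2=\frac{\rho k_BT}{\eta_0^2\xi},\qquad \nu=\frac{\eta}{\eta_0},\qquad \Pi^{ab}=g\,\theta*(\bar v^a\bar v^b).\tag{8}$$

The difference $Q_z-Q_0$ is a change of the momentum stored between two planes, so its variance is bounded in $t$. We may therefore replace $Q_0$ in (7) by the average of $Q_z$ with weight $1/\alpha(z)$.

The viscous stress drops out of this average, because $v$ vanishes on the walls. The noise $\int s^{xz}/\alpha$ is independent of $v$. Indeed, its covariance with the random force on a test field $\varphi$ is proportional to $\int(\partial_z\varphi^x+\partial_x\varphi^z)=0$. Hence

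$$\frac{\gamma_L}{\eta_0}=\frac1{L+2\mathcal B}+\frac1{(L+2\mathcal B)^2}\lim_{D\to\infty}\frac1{D^2}\int_0^\infty dt\,\langle I(t)I(0)\rangle_{\rm eq},\qquad I=\int_{\rm fluid}\frac{\Pi^{xz}}{\alpha}\,d^3r.\tag{9}$$

For $g=0$ this gives $b(L)=\mathcal B$, the result of the linearized theory.

## 3 Green–Kubo formulae in Fock space

In this section we express the two transport coefficients as

$$\nu=1+\langle J,\chi\rangle,\qquad \frac{L\gamma_L}{\eta_0}=1+\Sigma_L+O(1/L),\qquad \Sigma_L=\langle J_w,\chi_w\rangle,\tag{10}$$

where $\chi$ and $\chi_w$ solve the linear equations (15) below.

### 3.1 Generator in the bulk

We expand functions of $v$ in Wick products. The coefficient of order $n$ is a real symmetric kernel $f_n(r_1,\dots,r_n)$, solenoidal in each argument. We call the arguments *modes* and denote their wave vectors by $p_i$. The operator $\mathcal N$ multiplies $f_n$ by $n$, and $E$ multiplies it by $\sum_ip_i^2$.

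Our kernels are invariant under simultaneous translations along $x$ and $y$, and by $L'=L+2$ along $z$. The scalar product $\langle\cdot,\cdot\rangle$ is the covariance per unit volume, and

$$\|f\|_{\pm1}^2=\langle f,E^{\pm1}f\rangle .$$

Kernels with $\sum_ip_i=0$ are called *homogeneous*. Constants and the total momentum ($n=1$, $p_1=0$) decouple and are dropped.

Insert $v=a+a^\dagger$ into the drift, where $a$ annihilates a mode, and use energy conservation. The generator becomes $-\mathcal G$, with

$$\mathcal G=E-\mathcal A_+-\mathcal A_-,\qquad \mathcal A_+=\int d^3r\,\Pi^{ab}(r)^\dagger\,\partial_ba^a(r),\qquad \mathcal A_-=-\mathcal A_+^\dagger .\tag{11}$$

For a polynomial $\phi$ of $v$, the symbol $\phi^\dagger$ means Wick multiplication by $\phi$. Wick ordering of $\Pi$ only changes the pressure. This is also true in the channel, where the covariance of $\bar v$ is diagonal and depends only on $z$. Explicitly,

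$$\langle h,\mathcal A_+f\rangle=\sum_n n\sqrt{n+1}\int h_{n+1}^*(k_1,k_2,p')\,V(k_1,k_2)\,f_n(p,p').\tag{12}$$

Here $p=k_1+k_2$, the symbol $p'$ stands for the other modes, and $|V|\le C|p|\,|\hat\theta(k_1)\hat\theta(k_2)|$.

Since $\int d^3k\,|\hat\theta(k)|^2/k^2<\infty$, the Schwarz inequality in $k_1$ gives, for any kernels,

$$\int|h|\,|V|\,|f|\le C\,\big\||k_1|h\big\|\,\big\||p|f\big\|.\tag{13}$$

If $k_1$ is restricted to $|k_1|\le\delta$, the constant improves to $C\delta^{1/2}$. For symmetric kernels, (13) yields the graded sector bound

$$|\langle h,\mathcal A_\pm f\rangle|\le C\|h\|_1\|\mathcal N^{1/2}f\|_1.\tag{14}$$

With $\Theta=(-1)^{\mathcal N}$, the form $[h,f]=\langle\Theta h,\mathcal Gf\rangle$ is symmetric.

### 3.2 Walls as a subspace

We repeat the channel with period $L'$, separating the copies by solid slabs of thickness 2. Let $\mathcal W$ be the closed subspace of kernels that vanish whenever one argument lies in a slab. Smoothed fields in different channels do not overlap, so the channels are independent.

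The channel generator is then given by the form $\langle h,\mathcal Gf\rangle+\Lambda(h,f)$ on $\mathcal W$. The term $\Lambda$ applies the viscous form with viscosity $\alpha-1$ to each mode. It satisfies

$$\|f\|_1^2+\Lambda(f,f)\ge(\min\alpha)\|f\|_1^2,\qquad |\Lambda(h,f)|\le C\|h\|_\Lambda\|f\|_\Lambda .$$

Here $\|f\|_\Lambda^2$ is the part of $\|f\|_1^2=\sum_i\int|\nabla_if|^2$ in which $r_i$ lies within distance $d$ of a slab.

Let $J^{ab}$ be the kernel of the traceless part of $\int\Pi^{ab}$, and let $J=J^{xz}$. Let $J_w$ be the kernel of $I$ summed over the channels. We define $\chi^{ab}$, $\chi=\chi^{xz}$ and $\chi_w\in\mathcal W$ by

$$\mathcal G\chi^{ab}=J^{ab},\qquad \langle h,\mathcal G\chi_w\rangle+\Lambda(h,\chi_w)=\langle h,J_w\rangle\quad(h\in\mathcal W).\tag{15}$$

Such equations are solvable for any source $j$ whose norms $\|\mathcal N^kj\|_{-1}$ are all finite. To see this, truncate at $n\le n_{\max}$, apply the Lax–Milgram lemma, and test the equation with $(\mathcal N+M)^{2k}f$. By (14), the commutator is at most $C_kM^{-1/2}\|(\mathcal N+M)^kf\|_1^2$, which is absorbed for large $M$. Thus the solution $f$ satisfies

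$$\|\mathcal N^kf\|_1\le C_k\|\mathcal N^kj\|_{-1},\tag{16}$$

uniformly in $n_{\max}$ and $L$, and the truncation can be removed. The solution is unique among kernels with $\|\mathcal N^{1/2}f\|_1<\infty$. In particular, $\chi^{ab}$ is homogeneous and rotationally covariant.

### 3.3 Variational formula

For a trial kernel $\Phi\in\mathcal W$, define the residual

$$\mathcal R(\Phi)=\sup_{h\in\mathcal W,\ \|h\|_1=1}\big|\langle h,J_w-\mathcal G\Phi\rangle-\Lambda(h,\Phi)\big|.$$

Then

$$\Big|\Sigma_L-2\langle J_w,\Phi\rangle+[\Phi,\Phi]+\Lambda(\Theta\Phi,\Phi)\Big|\le C\,\mathcal R(\Phi)^2.\tag{17}$$

Indeed, put $y=\chi_w-\Phi$. The expression inside the bars equals $[y,y]+\Lambda(\Theta y,y)$, which is the residual tested against $\Theta y$. Coercivity gives $\|y\|_1\le C\mathcal R(\Phi)$.

At finite $D$, the time integral in (9) obeys the same formula, with sums over lateral wave vectors in place of integrals. Take $\Phi$ with finitely many components, smooth and compactly supported away from zero lateral wave vectors when $n\ge2$. Such kernels are dense. For them, every term of (17) is a Riemann sum that converges as $D\to\infty$.

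The limiting residual can be made arbitrarily small. Hence the limit in (9) exists and equals $L'\Sigma_L$. The same argument applies to the periodic cube, and (10) follows.

## 4 Dressing of long-wavelength modes

We introduce the weights

$$w(p)=\frac1{|p|+1/L},\qquad W=\sum_iw(p_i),\qquad w_*=\frac1{\sqrt{E/n}+1/L}.\tag{18}$$

Jensen's inequality gives $W\ge nw_*$. A kernel is called *soft* if it vanishes unless all $|p_i|\le\delta$, where $\delta\le1$. We write $F=F^s+F^h$ for the soft part and the rest.

Fix $N\ge2$ and $\varepsilon>0$. In this section we construct an operator $K$ with the following three properties for all small $\delta$.

First, every soft $n$-mode kernel $F$ with $2\le n\le N$ satisfies

$$\mathcal G(F+KF)=\nu EF+R,\qquad\|R\|_{-1}\le\varepsilon\|F\|_1,\qquad\|\mathcal NKF\|_1\le C\|F\|_1.\tag{19}$$

Second, if $F$ is also homogeneous,

$$\|(1+W)^{-1/2}R\|_{-1}\le\varepsilon\|w_*^{-1/2}F\|_1,\qquad\|(1+W)^{-1/2}(F+KF)\|_1\le C\|w_*^{-1/2}F\|_1.\tag{20}$$

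Third, if in addition $n=2$ and $|F(p,-p)|\le C/p^2$, then for each $k$

$$\|(\mathcal NW)^{1/2}R\|_{-1}^2\le C\varepsilon^2\log L+C',\qquad\|\mathcal N^kR\|_{-1}\le C'.\tag{21}$$

No constant depends on $L$. Constants $C$ may depend on $N$ but not on $\varepsilon$ or $\delta$. Constants $C_c$ may depend on the polynomial $c$ chosen below, and constants $C'$ may depend on $\delta$ as well.

### 4.1 Definition of $K$

For a family of polynomials $\phi^{ab}(r)$ that are translates of one another, put

$$K_\phi=\int d^3r\,\phi^{ab}(r)^\dagger\,\partial_ba_\delta^a(r),\tag{22}$$

where $a_\delta$ annihilates only modes with $|p|\le\delta$. This operator replaces a mode $p_1$ by a *cluster* of $m$ modes with total wave vector $p_1$. The remaining modes are called *spectators*. On soft kernels, $\mathcal A_+=K_\Pi$.

Let $\phi(p)$ denote the kernels of $\phi$ restricted to total wave vector $p$. Symmetrization costs a factor $n\binom{m+n-1}{m}\le Cm^N$ in the squared norm. Hence

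$$\begin{aligned}\|K_\phi F\|_{-1}^2&\le C\int_{|p_1|\le\delta} p_1^2|F|^2\,\|\mathcal N^N\phi(p_1)\|_{-1}^2,\\ \|\mathcal NK_\phi F\|_1^2&\le C\int_{|p_1|\le\delta} p_1^2|F|^2\left(\|\mathcal N^{N+1}\phi(p_1)\|_1^2+p_2^2\|\mathcal N^{N+1}\phi(p_1)\|^2\right).\end{aligned}\tag{23}$$

We choose polynomials $c^{ab}$, with components of order $m\ge2$, whose kernels are smooth, solenoidal and compactly supported in space. We require $\|\mathcal N^{N+2}(c^{ab}(0)-\chi^{ab})\|_1$ to be a small multiple of $\varepsilon$.

This is possible by (16) and density. Kernels that are smooth and compactly supported away from all $p_i=0$ are dense. Each is a curl in every argument, and its potential can be cut off in space. We set $K=K_c$.

### 4.2 Derivation of (19)–(21)

Sorting the terms according to the modes on which $\mathcal G$ acts, we have

$$\mathcal G(F+KF)=EF+K_{\mathcal Gc-\Pi}F-\mathcal A_-F+R_{\rm sp},\tag{24}$$

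where $R_{\rm sp}$ collects the terms in which $\mathcal G$ involves a spectator of $KF$. The trace of $\Pi$ does not contribute, because $\partial_aa^a=0$. The kernels of $\mathcal Gc-\Pi$ are bounded, rapidly decreasing, and continuous away from $p_i=0$. We estimate four contributions.

(i) The one-mode component of $\mathcal Gc-\Pi$ is $-\mathcal A_-c$. It multiplies a mode $p$ by the matrix $p_bp_d\langle\Pi^{ab}(p),c^{cd}(p)\rangle$, acting on transverse vectors. By isotropy and (10),

$$\langle J^{ab},\chi^{cd}\rangle=(\nu-1)\left(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}-\tfrac23\delta_{ab}\delta_{cd}\right).$$

For small $\delta$ the matrix is therefore $(\nu-1)p^2$, up to a small multiple of $\varepsilon p^2$. Together with $EF$, this produces $\nu EF$.

(ii) Let $\varrho$ be the components of $\mathcal Gc-\Pi$ with $m\ge2$, with the trace of $\Pi$ removed. Then $\varrho(0)=\mathcal G(c(0)-\chi)$. By (14) and dominated convergence, $\|\mathcal N^{N+1}\varrho(p)\|_{-1}$ is a small multiple of $\varepsilon$ for $|p|\le\delta$. The contribution $K_\varrho F$ is then bounded by (23).

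(iii) By the improved form of (13), $\|\mathcal A_-F\|_{-1}\le C\delta^{1/2}\|F\|_1$.

(iv) In $R_{\rm sp}$, a spectator $p_2$ is damped, split, or merged with another mode. In the last case we take the spectator as $k_1$ in (13). In all three cases,

$$\|R_{\rm sp}\|_{-1}\le C_c\big\||p_1||p_2|F\big\|\le C_c\,\delta\|F\|_1 .$$

These estimates prove the bound on $R$ in (19) for small $\delta$. The bound on $KF$ follows from (23), since $c(0)$ is close to $\chi$ and $p_2^2\le\delta^2$.

We turn to (20). In (i), (ii) and $F+KF$, some mode of $F$ survives with its wave vector unchanged. This gives $(1+W)^{-1}\le\sqrt n/w_*$, so the weight can be moved onto $F$. The same holds in (iii) for $n\ge3$, while (iii) vanishes for homogeneous $F$ with $n=2$. In (iv) we use $1+W\ge1$ and $p_2^2\le\delta\sqrt n/w_*$. This proves (20).

Finally we prove (21). In (i) and (ii), the weight $w(p)$ of the surviving mode gives at most

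$$C\varepsilon^2\int_{|p|\le\delta}d^3p\,\frac{w(p)}{p^2}\le C\varepsilon^2\log L .$$

The weights of the cluster modes give at most $C_c\int_{|p|\le\delta}d^3p\,p^{-2}\log(2/|p|)$, which is finite. The kernels in (iv) are bounded and rapidly decreasing. They either have at least three modes or carry a factor of the wave vector of the merged mode. In both cases their weighted norm is finite uniformly in $L$. The second bound in (21) holds because $c$ has finitely many components.

## 5 Number of long-wavelength modes and cost of a wall

This section establishes two estimates for homogeneous kernels. The first states that the solution of $\mathcal Gf=j$ satisfies

$$\|(\mathcal NW)^{1/2}f\|_1\le C\|(\mathcal NW)^{1/2}j\|_{-1}+C\|\mathcal N^{k_0}j\|_{-1},\tag{25}$$

with $C$ and $k_0$ independent of $L$. The second states that every homogeneous $n$-mode kernel $f$ admits an $n$-mode kernel $e$ such that

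$$f-e\in\mathcal W,\qquad \|e\|_1^2\le\frac CL\,\|(n+W)^{1/2}f\|_1^2,\tag{26}$$

with $C$ independent of $n$ and $L$.

### 5.1 Derivation of (25)

Put $\Omega=(\mathcal N+M)W$ and $Z=\|\Omega^{1/2}f\|_1$. The quantity $Z$ is finite by (16), since $W\le L\mathcal N$. Testing the equation with $\Omega f$ gives

$$Z^2=\langle\Omega f,j\rangle+\langle f,(\Omega\mathcal A_+-\mathcal A_+\Omega)f\rangle.$$

In the notation of (12), the commutator inserts the factor

$$W'+(n+1+M)\big[w(k_1)+w(k_2)\big]-(n+M)\,w(p),\tag{27}$$

where $W'$ is the weight of the $n-1\ge1$ modes $p'$. We treat the three terms in turn.

*First term.* By (13) it contributes at most $CM^{-1/2}Z^2$. We fix $M$ so that this is below $Z^2/8$.

*Second term.* Apply the Schwarz inequality with

$$\int d^3k\,\frac{w(k)|\hat\theta(k)|^2}{k^2+|p-k|^2}\le C\log(2+w(p))\le C(1+W^{1/2}).$$

The contribution is bounded by

$$\sum_nP(n)\,\|W^{1/2}f_{n+1}\|_1\,\|(1+W^{1/2})^{1/2}f_n\|_1,$$

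with $P$ a polynomial. By Young's inequality this is at most $Z^2/8+C\|\mathcal N^{k_0}f\|_1^2$.

*Third term.* We apply (13) to $W'^{1/2}f_{n+1}$ and $W'^{-1/2}w(p)f_n$. Jensen's inequality gives $W'\ge nw_*/3$. The function $t\mapsto t/(\sqrt t+1/L)^2$ is concave, so the average of $w(p_i)^2p_i^2$ over the $n$ modes is at most $w_*^2E/n$. By the symmetry of $f_n$,

$$\big\|W'^{-1/2}w(p)|p|f_n\big\|\le Cn^{-1}\|w_*^{1/2}f_n\|_1.$$

The contribution of order $n$ is therefore at most

$$C(n+M)\,\|W^{1/2}f_{n+1}\|_1\,\|w_*^{1/2}f_n\|_1\le Cn^{-1/2}\,\|\Omega^{1/2}f_{n+1}\|_1\,\|\Omega^{1/2}f_n\|_1.\tag{28}$$

We fix $N$ so that the sum over $n>N$ is below $Z^2/8$.

For $n\le N$, the factor $Cn^{-1/2}$ need not be small, and we use Sect. 4. On the non-soft part of $f_n$ we have $w_*\le\sqrt N/\delta$. For the soft part, take $F=w_*f_n^s$. The symmetry of $[\cdot,\cdot]$ and (19) give

$$\langle\Theta f,\nu EF+R\rangle=\langle\Theta(F+KF),j\rangle.$$

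The term containing $EF$ has modulus $\nu\|w_*^{1/2}f_n^s\|_1^2$, and $\|w_*^{-1/2}F\|_1=\|w_*^{1/2}f_n^s\|_1$. Hence (20) yields

$$\nu\|w_*^{1/2}f_n^s\|_1\le\varepsilon\|(1+W)^{1/2}f\|_1+C\|(1+W)^{1/2}j\|_{-1}.\tag{29}$$

We insert this into the left-hand side of (28), and choose $\varepsilon$ small in terms of $M$ and $N$. The orders $n\le N$ then contribute at most

$$Z^2/8+C\|(1+W)^{1/2}j\|_{-1}^2+C\|f\|_1^2 .$$

Collecting the terms and using (16), we obtain (25).

### 5.2 Derivation of (26)

Decompose $f=\sum_\lambda f_\lambda$, where $\lambda$ runs over the powers of two and $1\le\lambda^2E<4$ on the support of $f_\lambda$. For each $\lambda$ we use the auxiliary norm

$$\|f\|_{(\lambda)}^2=\Big\langle f,\prod_i(1+\lambda^2p_i^2)^2f\Big\rangle.$$

The product is always at least $(1+\lambda^2E)^2$, and it is at most $\exp(8)$ on the support of $f_\lambda$.

Let $T_i$ be the orthogonal projection, in this norm, onto kernels that vanish when $r_i$ lies in a slab. It acts only on the $i$th argument, so the $T_i$ commute. With $e_\lambda=(1-\prod_iT_i)f_\lambda$, we have $f_\lambda-e_\lambda\in\mathcal W$ and

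$$\|e_\lambda\|_{(\lambda)}^2\le\sum_i\|(1-T_i)f_\lambda\|_{(\lambda)}^2.$$

Fix all wave vectors except the $i$th. By homogeneity, the dependence on $r_i$ is a single plane wave $u$ with wave vector $p_i$. We write $u=\nabla\times A$ with $|A|=|u|/|p_i|$.

If $|p_i|\ge4/L$, choose a periodic function $\zeta(z)$ that equals one on the slabs and falls to zero within a distance $1/|p_i|$. Otherwise, choose $\zeta=1$. The solenoidal field $\nabla\times(\zeta A)$ agrees with $u$ on the slabs. Since $\lambda|p_i|\le2$, its squared norm is at most $C|u|^2(1+w(p_i))/L$. This bounds the $i$th term above, and so

$$\lambda^{-2}\|(1+\lambda^2E)e_\lambda\|^2\le\frac CL\|(n+W)^{1/2}f_\lambda\|_1^2.$$

The sum $\sum_\lambda\lambda^2E/(1+\lambda^2E)^2$ is bounded uniformly in $E$. The Schwarz inequality then gives (26) for $e=\sum_\lambda e_\lambda$.

## 6 Two-mode problem with walls

Let $k$ denote the lateral part of a wave vector. Let $J_0$ be obtained from $J$ by replacing $\hat\theta(p)$ with the indicator function of $|k|\le1$. We define

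$$F=(\nu E)^{-1}J_0,\qquad G=F-F_w,\qquad X^2=\frac{\log L}{L},$$

where $F_w$ is the projection of $F$ onto $\mathcal W$, orthogonal in $\|\cdot\|_1$. The result of this section is

$$\|G\|_1^2=\frac{2c_0g^2}{\nu^2}X^2\,[1+o(1)],\qquad \|G^h\|_1=o(X)\quad\text{for each fixed }\delta.\tag{30}$$

### 6.1 Reduction to a single wall

Different values of $k$ decouple. By (26), a set of them contributes to $\|G\|_1^2$ at most

$$\frac CL\int \frac{d^2k}{|k|(|k|+1/L)} .$$

For a large constant $\kappa$, the ranges $|k|<\kappa/L$ and $|k|>1/\kappa$ thus contribute only $O(L^{-1}\log\kappa)$.

In the remaining range we measure $z$ in units of $1/|k|$. The channel width becomes $\ell=|k|L\ge\kappa$, and the slab thickness is at most $2/\kappa$. A solenoidal field has the form

$$t(z)\,e_\perp+i\varphi'(z)\,e_\parallel+\varphi(z)\,e_z,$$

where $e_\parallel=k/|k|$ and $e_\perp=e_z\times e_\parallel$. A two-mode kernel then consists of unconstrained scalar functions of $(z_1,z_2)$. Its norm is a local Sobolev norm that contains an undifferentiated term. The kernel $F$ is a fixed function of $z_1-z_2$ and decays exponentially.

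The source $J_0$ is supported on $z_1=z_2$. Hence $F_w=0$ unless both arguments lie in the same channel. On the square $(0,\ell)^2$, the kernel $G$ has minimal norm among those with the boundary data of $F$. Let $G_\infty$ be the corresponding minimizer on the quadrant $(0,\infty)^2$. It has finite norm, and it decays exponentially by the usual weighted energy estimate.

Cut off $G_\infty$ smoothly between $z_1+z_2=\ell/3$ and $z_1+z_2=\ell/2$, and add its mirror image at the opposite corner. The resulting kernel satisfies the boundary data and the variational equation up to errors whose norms vanish as $\ell\to\infty$. By coercivity it approximates $G$ on the square.

Therefore, as $\kappa\to\infty$, the kernel $G$ converges in norm, per period, to a fixed kernel $G_*$. This limit is the solution for a single wall of zero thickness.

### 6.2 Derivation of (30)

In the rescaled variables, $G^h$ involves only normal wave numbers of order $\delta/|k|$ or larger. Since $G_*$ can be approximated by a smooth compactly supported kernel, their contribution tends to zero as $\kappa\to\infty$. This proves the second statement of (30).

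Let $\vartheta$ be the angle between $k$ and the $x$ axis. Then

$$v^xv^z=\cos\vartheta\,v^\parallel v^z-\sin\vartheta\,v^\perp v^z,$$

and the two terms belong to orthogonal components. Each slab has two faces, so

$$\|G\|_1^2=\frac{g^2}{\nu^2L'}\int_{\kappa/L\le|k|\le1/\kappa}\frac{d^2k}{(2\pi)^2k^2}\left[s_\parallel\cos^2\vartheta+s_\perp\sin^2\vartheta+o_\kappa(1)\right]+O\!\left(\frac{\log\kappa}L\right).\tag{31}$$

The pure numbers $s_\parallel$ and $s_\perp$ measure the norm of $G_*$ per face. In Appendix A we find

$$s_\parallel=\frac3{16},\qquad s_\perp=\frac9{32}+\frac1{6\pi}.\tag{32}$$

Taking $L\to\infty$ and then $\kappa\to\infty$ gives (30), with $c_0=(s_\parallel+s_\perp)/8\pi$. This is the constant in (3).

## 7 Expression of the slip length

We now show that

$$\Sigma_L=\langle J,\chi\rangle-\nu\|G\|_1^2+o(X^2).\tag{33}$$

Fix $\varepsilon>0$, and take $K$ from Sect. 4 with $N=2$ and $\delta$ sufficiently small. Below, $O(\varepsilon X)$ denotes a quantity bounded by $C\varepsilon X$ for large $L$, with $C$ independent of $\varepsilon$.

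The leading surface correction is the dressed kernel

$$\Psi=G^s+KG^s.$$

By (19) and (30), $\|\mathcal N\Psi\|_1=O(X)$.

### 7.1 Construction of the trial kernel

Put $\chi'=\chi-F^s-KF^s$. Since $KF^h=0$, we have the identity

$$\chi-\Psi=(\chi'-F^h)+F_w+KF_w+(G^h+KG^h).\tag{34}$$

We show that each term lies in $\mathcal W$ up to a small error. The term $F_w$ lies in $\mathcal W$ exactly.

*The term $\chi'-F^h$.* By (19),

$$\mathcal G\chi'=J-J_0^s-R.$$

The kernel $J-J_0^s$ is $O(p^2)$ near $p=0$ and rapidly decreasing, so its weighted norms are bounded in $L$. From (21) and (25),

$$\|(\mathcal NW)^{1/2}\chi'\|_1^2\le C\varepsilon^2\log L+C'.$$

The norm $\|\mathcal N\chi'\|_1$ and the weighted norms of $F^h$ are bounded by $C'$. Hence (26) provides $e_1$ with $\chi'-F^h-e_1\in\mathcal W$ and $\|\mathcal N^{1/2}e_1\|_1=O(\varepsilon X)$.

*The term $KF_w$.* According to (22), this kernel is a superposition of clusters centered at points $r$. The amplitude $U(r,r')$ is the gradient in $r$ of $F_w$, filtered to $|p|\le\delta$ in that argument. It vanishes when the spectator $r'$ lies in a slab.

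Let $S$ be the set of points whose distance from a slab is less than $d$ plus the range of $c$. Let $e_2$ be the contribution of $r\in S$. Then $KF_w-e_2\in\mathcal W$, and

$$\|\mathcal Ne_2\|_1^2\le C_c\int_{r\in S}\left(|U|^2+|\nabla_{r'}U|^2\right).$$

We split $U$ according to $F_w=F-G$. The part from $F$ is homogeneous and contributes $C_c/L$.

For the part from $G$, fix the wave vector of the spectator. As a function of $r$, the amplitude then has at most $\delta L'/\pi+1$ Fourier components. By the Schwarz inequality,

$$\text{the fraction of its mean square carried by }S\text{ is at most }C_c(\delta+1/L).\tag{35}$$

Thus $\|\mathcal Ne_2\|_1=O(\varepsilon X)$ for small $\delta$.

*The term $G^h+KG^h$.* By (23) and (30), $\|\mathcal N(G^h+KG^h)\|_1=o(X)$.

With $e=e_1+e_2+G^h+KG^h$, we have obtained

$$\Phi=\chi-\Psi-e\in\mathcal W,\qquad\|\mathcal N^{1/2}e\|_1=O(\varepsilon X).\tag{36}$$

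### 7.2 Contribution of the interfacial layers

Homogeneity gives $\|\chi\|_\Lambda^2=O(1/L)$. The argument for (35) gives $\|G^s\|_\Lambda=O(\varepsilon X)$. It gives the same bound for the part of $KG^s$ with $r\in S$.

In the rest of $KG^s$ the cluster lies outside the layers. Only the gradient of the spectator then contributes, giving at most $C_c\delta\|G\|_1$. Therefore

$$\|\Phi\|_\Lambda=O(\varepsilon X).\tag{37}$$

Next, $J_b=J-J_w$ is the integral of $\Pi^{xz}$ against a bounded function of $z$, supported on a fraction $O(1/L)$ of the volume. Parseval's identity gives $\|J_b\|_{-1}^2=O(1/L)$, and homogeneity gives $\langle J_b,\chi\rangle=O(1/L)$. Consequently,

$$\langle J_b,\Phi\rangle=O(1/L)+O(L^{-1/2}X)=o(X^2).\tag{38}$$

### 7.3 Derivation of (3)

For $h\in\mathcal W$, the residual of $\Phi$ is

$$\langle h,\mathcal G\Psi\rangle+\langle h,\mathcal Ge\rangle-\langle h,J_b\rangle-\Lambda(h,\Phi).$$

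Since $G$ is orthogonal to $\mathcal W$, (19) gives

$$\langle h,\mathcal G\Psi\rangle=-\nu\langle h,EG^h\rangle+\langle h,R\rangle,$$

where $R$ is now the remainder for $G^s$. Using (14), (19), (30), (36) and (37), we find $\mathcal R(\Phi)=O(\varepsilon X)$.

Because $[h,\chi]=\langle h,J\rangle$ for every $h$,

$$2\langle J,\Phi\rangle-[\Phi,\Phi]=\langle J,\chi\rangle-[\Psi+e,\Psi+e].$$

By (14) and (36), the last bracket equals $[\Psi,\Psi]+O(\varepsilon X^2)$. The kernel $KG^s$ has at least three modes and is therefore orthogonal to $EG^s$. Hence (19) gives

$$[\Psi,\Psi]=\nu\|G^s\|_1^2+O(\varepsilon X^2).$$

We insert these relations, together with (37) and (38), into (17). Since $\varepsilon$ is arbitrary, (33) follows.

Combining (10), (30) and (33), we obtain

$$\frac{L\gamma_L}{\eta_0}=\nu-\frac{2c_0g^2}{\nu}\frac{\log L}L+o\!\left(\frac{\log L}L\right).$$

As $g^2\xi/\nu^2=\rho k_BT/\eta^2$, this is (4). Substitution into (2) gives (3).

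## 8 Concluding remarks

In nonlinear fluctuating hydrodynamics, the slip length defined by the wall friction is not a property of the wall alone. It contains a positive term proportional to $\log L$, whose amplitude is fixed by bulk quantities. The equality of the local and global expressions in [2] is therefore a property of the linearized theory, and fails in the limit $L\to\infty$ once advection is kept.

The effect is very small in ordinary liquids. For water, $\rho k_BT/\eta^2\approx4\times10^{-12}\,$m, so (3) adds about $2\times10^{-13}\,$m per decade of $L$. The result concerns the existence of the thermodynamic limit, and does not affect present measurements on such liquids.

We have shown only that the remainder in (3) is $o(\log L)$. We expect $b(L)$ minus the logarithm to converge, which would define a renormalized slip length for each wall. A proof would require rates in the approximation of Sect. 4.

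Finally, the model is incompressible and isothermal, its walls are flat, and we have not derived it from particle dynamics. Sound modes also contribute to the long-time tail of a real fluid. They are absent here and may produce larger size effects.

## Appendix A: Technical details of the calculation of $s_\parallel$ and $s_\perp$

We set $|k|=1$ and consider one half-line $z>0$. Let $\mathsf M$ be the matrix of the quadratic form $2v^\parallel v^z$ or $2v^\perp v^z$. If $\lambda_m$ are the eigenvalues of the Stokes operator, then

$$\langle J_0,E^{-1}J_0\rangle=\frac{g^2}2\sum_{m,n}\frac{|\mathsf M_{mn}|^2}{\lambda_m+\lambda_n}.$$

The kernel $G_*$ is exponentially localized and orthogonal to the wall subspace. Thus its squared norm equals $\langle F,EG_*\rangle=\nu^{-1}\langle J_0,G_*\rangle$. It follows that $s$ is the difference between the densities of the above sum on the line and on the half-line, integrated over $z>0$.

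**Green functions.** We use

$$\frac1{\lambda+\lambda'}=\int\frac{d\omega}{2\pi}\frac1{(\lambda+i\omega)(\lambda'-i\omega)},\qquad \mu=\sqrt{1+i\omega}.$$

For the component $t$, the resolvent is the Green function $\mathsf g_\mu$ of $\mu^2-\partial_z^2$, with $t(0)=0$. For $\varphi$, it is the Green function $\mathsf h_\mu$ of $(1-\partial_z^2)(\mu^2-\partial_z^2)$, with $\varphi(0)=\varphi'(0)=0$.

The matrix elements are $\int t\varphi$ for $\perp$, in two off-diagonal blocks, and $2i\int\varphi_m\varphi_n'$ for $\parallel$. Therefore

$$s_\perp=2\int\frac{d\omega}{2\pi}\Delta_\perp,\qquad s_\parallel=4\int\frac{d\omega}{2\pi}\Delta_\parallel.\tag{A.1}$$

Here $\Delta_\perp$ and $\Delta_\parallel$ are the values of $\int_0^\infty dz\int dz'$ on the line minus those on the half-line. The integrands are $\mathsf h_\mu\mathsf g_{\bar\mu}$ and $\mathsf h_\mu\,\partial_z\partial_{z'}\mathsf h_{\bar\mu}$, respectively.

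**Factorization.** Each of these kernels has the form

$$\int dy\,\psi(z-y)\psi(z'-y),$$

where $\psi$ vanishes for negative arguments. The variable $y$ runs over all real values on the line, and over $y>0$ on the half-line. The functions $\psi$ are

- $e^{-\mu z}$ for $\mathsf g_\mu$;
- $\psi_\mu=(e^{-z}-e^{-\mu z})/(\mu-1)$ for $\mathsf h_\mu$;
- $\psi_\mu'$ for $\partial_z\partial_{z'}\mathsf h_\mu$.

Consider a product of two kernels, built from $\psi$ and $\beta$ with variables $y$ and $y'$. The line imposes $z>0$, while the half-line imposes $\min(y,y')>0$. By translation invariance, the difference is the integral over the relative coordinates with weight $z-\min(y,y')$. Hence $\Delta=\mathsf T[\psi,\beta]+\mathsf T[\beta,\psi]$, where

$$\mathsf T[\psi,\beta]=\int_0^\infty dx\left(\int_0^\infty\psi(z+x)\beta(z)\,dz\right)\left(\int_0^\infty(z+x)\psi(z+x)\beta(z)\,dz\right).$$

For $\psi=\sum_a\psi_ae^{-az}$, and with $\hat\beta$ the Laplace transform of $\beta$, this is the finite sum

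$$\mathsf T[\psi,\beta]=\sum_{a,a'}\psi_a\psi_{a'}\,\hat\beta(a')\left[\frac{\hat\beta(a)}{(a+a')^2}-\frac{\hat\beta'(a)}{a+a'}\right].\tag{A.2}$$

In both cases $\hat\psi(a)=1/[(a+1)(a+\mu)]$. For $\perp$ we have $\hat\beta(a)=1/(a+\bar\mu)$, and for $\parallel$ we have $\hat\beta(a)=a/[(a+1)(a+\bar\mu)]$.

**Frequency integral.** Put $\omega=\sinh2\tau$ and $u=\cosh\tau$. Then $\mu=\cosh\tau+i\sinh\tau$, and

$$\mu+\bar\mu=2u,\qquad\mu\bar\mu=2u^2-1,\qquad(1+\mu)(1+\bar\mu)=2u(1+u),\qquad d\omega=2(2u^2-1)\,d\tau.$$

Evaluating (A.2) and expanding in partial fractions gives

$$16(2u^2-1)\,{\rm Re}\,\Delta_\perp=\frac4{2u^2-1}-\frac1{2u}+\frac1{2u^2}+\frac3{2u^3}-\frac1{2u^4}+\frac1{2(1+u)},\tag{A.3}$$

$$32(2u^2-1)\,\Delta_\parallel=-\frac1u+\frac1{u^2}+\frac5{u^3}-\frac4{u^4}+\frac1{1+u}+\frac2{(1+u)^2}.\tag{A.4}$$

As a check, direct integration at $\omega=0$ with $\psi=ze^{-z}$ gives $\Delta_\perp=21/64$ and $\Delta_\parallel=1/16$. These agree with (A.3) and (A.4) at $u=1$.

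The required integrals over $-\infty<\tau<\infty$ are:

| Integrand | $\frac1{2u^2-1}$ | $\frac1u$ | $\frac1{u^2}$ | $\frac1{u^3}$ | $\frac1{u^4}$ | $\frac1{1+u}$ | $\frac1{(1+u)^2}$ |
|---|---|---|---|---|---|---|---|
| Integral | $\frac\pi2$ | $\pi$ | $2$ | $\frac\pi2$ | $\frac43$ | $2$ | $\frac23$ |

The right-hand sides of (A.3) and (A.4) thus integrate to $9\pi/4+4/3$ and $3\pi/2$. By (A.1), $s_\perp$ and $s_\parallel$ equal these numbers divided by $8\pi$, which gives (32).
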